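\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\thick}{\mathrm{thick}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Yt}{\widetilde{Y}}
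\newcommand{\Mt}{\widetilde{M}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Algebraic models for equivariant sheaves]{Algebraic models for equivariant sheaves and the Soergel--Lunts conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soergel and Lunts conjectured that if a complex reductive group $G$ acts on a projective variety with finitely many orbits, then the equivariant derived category is modelled by the algebra of extensions of the simple perverse sheaves. We give a normal counterexample for every connected $G$ of semisimple rank at least 2, and prove the conjecture for connected $G$ of semisimple rank at most 1.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Suppose a complex reductive group $G$ acts on a projective variety $X$ with finitely many orbits, and let $D_G(X)$ be the bounded constructible equivariant derived category \cite{BL}, with complex coefficients. It contains finitely many simple perverse sheaves. We write $L$ for their sum and
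$$A=\Hom^*(L,L)=\bigoplus_n\Hom(L,L[n]),$$
viewed as a DG algebra with zero differential. Soergel and Lunts conjectured that there is an equivalence of triangulated categories
$$D_G(X)\simeq \Per(A),$$
where $\Per(A)$ is the derived category of perfect DG $A$-modules. See \cite[0.1.3]{Lunts} and \cite[Section 4]{Soergel}; we follow the formulation in the introduction of \cite{SchnFlag}. Our aim is to determine the connected groups for which this is true.

\begin{thm}\label{thm:main}
Let $G$ be a connected complex reductive group with Borel subgroup $B$.

(i) If $G$ has semisimple rank at least 2, there is a normal irreducible projective $G$-variety $X$ with finitely many orbits, of dimension $\dim(G/B)+4$, for which there is no $\C$-linear exact equivalence between $D_G(X)$ and $\Per(A)$.

(ii) If $G$ has semisimple rank at most 1, then for every $G$-variety $X$ with finitely many orbits there is such an equivalence, taking $L$ to $A$.
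\end{thm}

For a single orbit $G/H$ the model consists of modules over the twisted group ring $H^*(BH_e)[H_d]$, where $H_e$ is the identity component and $H_d=H/H_e$. In general we have one such ring for each orbit, and the question is whether $A$ remembers how they are spliced together.

Our approach has parallels with Greenlees's work on 1-dimensional blocks of rational $G$-spectra \cite{Greenlees}. There each subgroup contributes a polynomial ring and a component group. One isolates a block in which the rings have at most one variable, exploits homological dimension 1, and then examines the splicing. We follow that work in using homological dimension 1, with orbits in place of subgroups, although no theorem of \cite{Greenlees} is needed. We construct an orbit $O$ with ring $\C[c]$ and component group of order 2. The sign character isolates $O$ from the orbits in its closure. Over $\C[c]$ each object splits into a free part and a torsion part, and we arrange for a simple perverse sheaf on a larger orbit to have torsion along $O$. In \cite{Greenlees} the splicing is formal, but here the torsion produces a non-zero Massey product.

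\begin{example}
\begin{enumerate}
\item Part (ii) applies to the action of $SL_2$ on $(\bP^1)^3$, and to its action on the projective space of binary cubics. Neither variety is spherical.
\item For $G=PGL_2\times PGL_2$ the counterexample has dimension 6. It is built from the hypersurface
$$x_1y_1x_2y_2=w\,(x_1-y_1)^3(x_2-y_2)^3,$$
which has a resolution with a cycle of eight rational curves over each point $(0,0,0,0,w)$ with $w\neq 0$.
\end{enumerate}
\end{example}

\subsection{Associated work}
The conjecture has been proved for a point by Bernstein and Lunts \cite{BL}, for normal toric varieties by Lunts \cite{Lunts}, for smooth complete symmetric varieties by Guillermou \cite{Guillermou}, for flag varieties with the action of a Borel subgroup by Schn\"urer \cite{SchnFlag}, and for toroidal group embeddings by Joshua \cite{Joshua}. We know of no earlier counterexample.

The principle that purity implies formality goes back to Deligne. It is applied to equivariant sheaves in \cite{SchnFlag, SVW} and treated in general in \cite{CH}. Our contribution to Part (ii) is the verification of purity. The argument of Section \ref{sec:arbitrary} adapts the idea of transporting gradings along equivalences through automorphism groups, for which see Rouquier \cite{Rouquier}.

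\subsection{Contents}
Part 1 contains the algebra. Section \ref{sec:ingredients} collects standard facts. Section \ref{sec:obstruction} describes an obstruction to an equivalence taking $L$ to $A$, and Section \ref{sec:arbitrary} shows that it obstructs all other equivalences as well.

Part 2 contains the geometry. In Section \ref{sec:strategy} we reduce to a solvable group and a variety which need not be complete. The variety is constructed in Section \ref{sec:fourfold}, and the two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:fails} and \ref{sec:holds}. Section \ref{sec:towards} lists some questions left open.

All varieties are complex, all functors on sheaves are derived, and all equivalences are $\C$-linear and exact.

\part{Algebra}
\section{Ingredients for the models}\label{sec:ingredients}
In Part 1, $K$ is any connected linear algebraic group and $X$ is a $K$-variety with finitely many orbits. We write $L=L_1\oplus\dots\oplus L_r$ for the sum of the simple equivariant perverse sheaves, and $e_i\in A$ for the projection onto $L_i$. An object of $D_K(X)$ is {\em semisimple} if it is a finite sum of shifts of the $L_i$. The thick subcategory generated by $P$ is denoted $\thick(P)$.

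\subsection{The algebra of extensions}

\begin{lemma}\label{lem:A}
(a) The algebra $A$ is finitely generated and non-negatively graded, with $A^0=\bigoplus_i\C e_i$.

(b) We have $\Hom^1(L_i,L_i)=0$ for each $i$.

(c) We have $D_K(X)=\thick(L)$.
\end{lemma}

\begin{proof}
The perverse t-structure is bounded and its heart has finite length. This gives (c) and the description of $A$ in degrees $\leq 0$. The non-equivariant extension algebra of $L$ is finite dimensional, so the Leray spectral sequence shows that $A$ is a finite module over $H^*(BK)$. This completes (a).

A self-extension of $L_i$ has no subobject or quotient with smaller support. It is therefore the intermediate extension of an equivariant local system on an orbit. Such local systems are representations of a finite group, so the extension splits.
\end{proof}

\subsection{An orbit with a 1-dimensional ring}

\begin{lemma}\label{lem:stalk}
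Suppose $H\subseteq K$ is connected and $H^*(BH)=\C[c]$, with $c$ of degree 2. Every object of $D_K(K/H)$ is a finite sum of shifts of the constant sheaf $\C$ and of cones of maps $c^k:\C[-2k]\lra\C$ with $k\geq 1$.
\end{lemma}

\begin{proof}
By \cite[2.6.3, 12.7.2]{BL} the category is equivalent to $\Per(\C[c])$, with the constant sheaf corresponding to $\C[c]$. Graded $\C[c]$-modules have homological dimension 1, so each DG module is equivalent to its homology. A finitely generated graded module is a sum of shifts of $\C[c]$ and of modules $\C[c]/(c^k)$.
\end{proof}

\subsection{Weights}
A {\em weight grading} on a DG algebra is a multiplicative decomposition $\cE=\bigoplus_s\cE_s$ into subcomplexes.

\begin{lemma}\label{lem:purity}
Suppose $\cE$ has a weight grading and there is an integer $\ell>0$ so that each $H^n(\cE)$ is concentrated in weight $\ell n$. Then $\cE$ is formal.
\end{lemma}

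\begin{proof}
The sum of truncations $\bigoplus_n\tau^{\leq n}\cE_{\ell n}$ is a DG subalgebra. Its inclusion in $\cE$ and its projection to $H^*(\cE)$ are quasi-isomorphisms of DG algebras.
\end{proof}

\section{An obstruction to formality}\label{sec:obstruction}
We package the obstruction so that it can be checked by parity.

\begin{defn}
An {\em odd splicing} in $D_K(X)$ consists of semisimple objects $P$ and $E$ and a non-zero map $f:E\lra E[m]$, with $m$ odd, so that
\begin{enumerate}
\item $\Hom^*(P,E)$ and $\Hom^*(E,P)$ are concentrated in even degrees, and
\item $f$ factors through an object of $\thick(P)$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:obstruction}
If $D_K(X)$ contains an odd splicing, there is no equivalence $D_K(X)\simeq\Per(A)$ taking $L$ to $A$.
\end{lemma}

\begin{proof}
Given such an equivalence, we may regard $P$ and $E$ as finitely generated graded projective $A$-modules with zero differential. An object of $\thick(P)$ is a retract of an iterated cone $Q$ of shifts of $P$, so $f$ factors through such a $Q$.

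Both $E$ and $Q$ are homotopically projective. The two factors $E\lra Q\lra E[m]$ are therefore represented by $A$-linear chain maps. As a graded module, $Q$ is a finite sum of shifts of $P$. Taking components, we write $f$ as a sum of composites of $A$-linear maps $E\lra P[k]\lra E[m]$. These components are chain maps, because the differentials on $E$ and $P$ are zero. One of $k$ and $m-k$ is odd, so each composite vanishes by Condition (1). This contradicts $f\neq 0$.
\end{proof}

\section{Treating all equivalences at once}\label{sec:arbitrary}
The conjecture as stated does not prescribe the image of $L$. We show here that this makes no difference.

\begin{prop}\label{prop:arbitrary}
If there is an equivalence $D_K(X)\simeq\Per(A)$, then there is one taking $L$ to $A$.
\end{prop}

\begin{proof}
Let $N_i$ be the image of $L_i$, and put $N=\bigoplus_iN_i$ and $A'=\Hom^*(N,N)$. Then $A'\cong A$. By Lemma \ref{lem:A}, $N$ generates $\Per(A)$ and $\Hom^1(N_i,N_i)=0$.

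Since $A$ is non-negatively graded with $A^0$ semisimple, every perfect DG module is equivalent to one with a finite filtration whose subquotients are shifts of the modules $e_jA$ \cite{SchnPer}. We choose each $N_i$ of this form. It is then homotopically projective, and its underlying graded module $Q_i$ is a finite sum of shifts of the $e_jA$. It suffices to show that the DG algebra $\cE=\End_A(N)$ is formal, since then
$$\Per(A)\simeq\Per(\cE)\simeq\Per(A')\simeq\Per(A)$$
takes $N$ to $A$.

Let $\Gamma$ be the group of automorphisms of the graded algebra $A$ fixing each $e_i$. It is a linear algebraic group because $A$ is finitely generated. It contains two central tori: the group $I$ of conjugations by units of $A^0$, and the {\em Euler torus}, in which $\lambda$ acts on $A^n$ as $\lambda^n$. Every maximal torus contains both. We fix a maximal torus $\T$ of $\Gamma$, and we write $\Gamma'$ and $I'$ for the corresponding groups of $A'$.

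\medskip
{\em Step 1: a finite cover of $\T$ acts on $N$.}
The torus $\T$ acts semilinearly on $Q_i$. Let $\Aut(Q_i)$ be the algebraic group of $A$-linear automorphisms of degree 0. The group $\Aut(Q_i)\rtimes\T$ acts by conjugation on the square-zero elements of the finite dimensional space $\End^1_A(Q_i)$. Consider the orbit of the differential $d$ of $N_i$. Its tangent space at $d$ consists of cocycles of $\End_A(N_i)$. The tangent space to the orbit of the subgroup $\Aut(Q_i)$ is the space of all coboundaries. Since $\Hom^1(N_i,N_i)=0$, the two orbits have the same dimension.

It follows that the stabilizer of $d$ maps onto $\T$, so it contains a torus mapping to $\T$ by an isogeny. Choosing a common finite cover $\widetilde{\T}$ for all $i$, we obtain a semilinear action of $\widetilde{\T}$ on $N$ by chain maps, preserving the $N_i$. We also let $\Gm^r$ act by scaling the summands $N_i$, and trivially on $A$. The torus $\T^+=\widetilde{\T}\times\Gm^r$ now acts on the DG algebra $\cE$. Passing to cohomology gives a homomorphism $\phi:\T^+\lra\Gamma'$.

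\medskip
{\em Step 2: a cocharacter of $\ker\phi$ acts on $A$ through $I$.}
Such a cocharacter gives weight gradings on $A$ and $N$. We work in the derived category of weight graded DG $A$-modules. The weight shifts $N(s)$ are compact, and they generate because $N$ does so when weights are forgotten. Since $A'$ is concentrated in weight 0, there are no non-zero maps of any degree between $N(s)$ and $N(s')$ for $s\neq s'$. The category of compact objects is therefore the direct sum of the categories $\thick(N(s))$.

The module $e_jA$ has endomorphism ring $\C$, so it lies in one of these, say for $s=s_j$. Hence $\Hom^*(e_jA,e_kA(s))=0$ unless $s=s_j-s_k$. Thus $e_kAe_j$ is concentrated in the single weight $s_j-s_k$, which says that the cocharacter acts by conjugation by units of $A^0$.

\medskip
{\em Step 3: the image of $\phi$ contains the Euler torus.}
By Step 2, the projection to $\T$ maps the identity component of $\ker\phi$ into $I$. The intersection of $\ker\phi$ with $\Gm^r$ has dimension $r-\dim I'=r-\dim I$. Therefore $\dim\ker\phi\leq r$, and the image of $\phi$ has dimension at least $\dim\T$. Since $\Gamma'\cong\Gamma$, this image is a maximal torus, and so contains the Euler torus.

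Some cocharacter of $\T^+$ thus acts on every $H^n(\cE)$ with weight $\ell n$, for a fixed $\ell>0$. Lemma \ref{lem:purity} shows that $\cE$ is formal.
\end{proof}

\begin{cor}\label{cor:obstruction}
If $D_K(X)$ contains an odd splicing, it is not equivalent to $\Per(A)$.\qed
\end{cor}

\part{Geometry}
\section{Constructing an odd splicing: general strategy}\label{sec:strategy}
We make two reductions, and then record the tool which will show that our map is non-zero.

\subsection{Reduction to a solvable group}
Let $\Aff\subset PGL_2$ be the stabilizer of $0\in\bP^1$, with maximal torus $x\mapsto tx$, and put $\Bb=\Aff\times\Aff$.

Suppose $G$ has semisimple rank at least 2. Each simple root gives a map from a minimal parabolic subgroup onto $PGL_2$, and hence a map $B\lra\Aff$. Two distinct simple roots give a map $B\lra\Bb$. It is surjective: the two root subgroups map onto the two unipotent factors, and the two roots are linearly independent characters.

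\begin{lemma}\label{lem:induce}
Let $Y$ be a normal irreducible projective $\Bb$-variety with finitely many orbits. Then $X=G\times^BY$ is a normal irreducible projective $G$-variety with finitely many orbits. If $D_{\Bb}(Y)$ contains an odd splicing, so does $D_G(X)$.
\end{lemma}

\begin{proof}
Since $Y$ is normal it embeds equivariantly in some $\bP(V)$ \cite{Sumihiro}. Thus $X$ is closed in a projective bundle over $G/B$. It is a bundle with fibre $Y$, and its orbits correspond to those of $Y$.

The induction equivalence $D_B(Y)\simeq D_G(X)$ of \cite[2.6.3]{BL} preserves semisimple objects, as does inflation $q^*:D_{\Bb}(Y)\lra D_B(Y)$. The kernel $J$ of $B\lra\Bb$ is an extension of a diagonalizable group by a unipotent group. Hence $H^*(BJ)$ is concentrated in even degrees and is generated by Chern classes of characters of $B$. The Leray--Hirsch theorem gives
$$\Hom^*(q^*E,q^*E')\cong\Hom^*(E,E')\otimes H^*(BJ),$$
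with $q^*f$ corresponding to $f\otimes 1$. So $q^*$ is faithful and preserves evenness, and it takes odd splicings to odd splicings.
\end{proof}

\subsection{Reduction to an open set}
In Lusztig's terminology, the hypothesis of the next lemma says that $P$ is {\em clean}. No such hypothesis is needed on $E$.

\begin{lemma}\label{lem:clean}
Let $j:Y^\circ\lra Y$ be the inclusion of a $\Bb$-stable open set. Suppose $(P,E,f)$ is an odd splicing in $D_{\Bb}(Y^\circ)$ and $j_!P\lra j_*P$ is an isomorphism. Then $D_{\Bb}(Y)$ contains an odd splicing.
\end{lemma}

\begin{proof}
Taking intermediate extensions of the simple summands, we extend $P$ and $E$ to semisimple objects $\overline{P}$ and $\overline{E}$ on $Y$. By hypothesis $\overline{P}=j_!P=j_*P$. By adjunction,
$$\Hom^*(\overline{P},\overline{E})=\Hom^*(P,E)\quad\mbox{and}\quad\Hom^*(\overline{E},\overline{P})=\Hom^*(E,P).$$
Suppose $f$ is the composite $E\lra Q\lra E[m]$ with $Q\in\thick(P)$. Then $j_!Q\cong j_*Q$ lies in $\thick(\overline{P})$. The adjoints of the two maps give a composite
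$$\overline{E}\lra j_*Q\cong j_!Q\lra\overline{E}[m].$$
It is non-zero because it restricts to $f$.
\end{proof}

\subsection{Borel--Moore homology}\label{subsec:BM}
Let a linear algebraic group $H$ act on a variety $V$. We write $H^H_d(V)$ for equivariant Borel--Moore homology, graded so that the fundamental class lies in degree $2\dim V$. It is computed from algebraic approximations to the Borel construction, so it has a mixed Hodge structure with weights $\geq -d$ \cite{Deligne}. We call $V$ {\em pure} if $H^H_d(V)$ is pure of weight $-d$ for all $d$.

Smooth projective $H$-varieties are pure. Inducing $V$ up to a larger group changes its homology by an even shift and the matching Tate twist, so it preserves purity. By the long exact sequences, a variety with a finite stratification by pure stable subvarieties is pure.

\begin{lemma}\label{lem:inject}
If $V'\subseteq V$ is closed and stable and $V\setminus V'$ is pure, then $H^H_*(V')\lra H^H_*(V)$ is injective.
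\end{lemma}

\begin{proof}
The boundary map $H^H_{d+1}(V\setminus V')\lra H^H_d(V')$ goes from weight $-d-1$ to weights $\geq -d$, so it is zero.
\end{proof}

\section{A fourfold with finitely many orbits}\label{sec:fourfold}
We now construct the $\Bb$-variety $Y$, and resolve the singularities of an open subset.

\subsection{The variety}
For $i=1,2$ let $M_i=\bP^1\times\bP^1$, with coordinates $(x_i,y_i)$ and the diagonal action of the $i$th copy of $\Aff$. The curves
$$D_i=\{x_i=0\}\cup\{y_i=0\}\quad\mbox{and}\quad\Delta_i=\{x_i=y_i\}$$
are stable. There are five orbits in $M_i$: the origin, the three lines with the origin removed, and the open orbit.

On $M=M_1\times M_2$ we have the stable divisors $D=D_1+D_2$ and $\Delta=3\Delta_1+3\Delta_2$. The line bundle $\cL=\cO(D-\Delta)$ is $\Bb$-equivariant, and its canonical rational section is invariant. Let $Y_0$ be the closure of the graph of this section in the $\bP^1$-bundle obtained from $\cL$ by adding a section at infinity. Since $D$ and $\Delta$ have no common component, the fibre of $Y_0\lra M$ is the whole of $\bP^1$ over $D\cap\Delta$, and a single point elsewhere.

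Near the origin of $M$ there is a fibre coordinate $w$ in which $Y_0$ has equation
$$x_1y_1x_2y_2=w\,(x_1-y_1)^3(x_2-y_2)^3.$$
The element $(t_1,t_2)$ of the maximal torus multiplies $w$ by $(t_1t_2)^{-1}$. The involution $\sigma$ exchanging $x_1$ and $y_1$ commutes with $\Bb$ and preserves $D$ and $\Delta$. It therefore acts on $Y_0$, and it takes $w$ to $-w$.

\begin{defn}
We let $Y_1$ be the normalization of $Y_0$, and put $Y=Y_1/\sigma$.
\end{defn}

\begin{lemma}\label{lem:finite}
The fourfold $Y$ is normal, irreducible and projective, and has finitely many $\Bb$-orbits.
\end{lemma}

\begin{proof}
Only the last statement needs proof, and it suffices to prove it for $Y_0$. As $M$ has finitely many orbits, we need only show that the stabilizer of a point $m=(m_1,m_2)$ of $D\cap\Delta$ has finitely many orbits on the fibre $\bP^1$.

Some $m_i$ lies outside the open orbit of $M_i$, and is then fixed by a maximal torus of the $i$th copy of $\Aff$. Up to sign, this torus acts on the line $\cL_m$ with weight $1$ if $m_i\in D_i\setminus\Delta_i$, with weight $3$ if $m_i\in\Delta_i\setminus D_i$, and with weight $2-3$ if $m_i$ is the origin. None of these is zero, so the torus has three orbits on the fibre.
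\end{proof}

Let $Y_0^\circ\subset Y_0$ be the complement of the sections at zero and infinity, and let $Y_1^\circ$ and $Y^\circ$ be the corresponding open subsets of $Y_1$ and $Y$. The fibre of $Y_0^\circ$ over the origin is a closed orbit
$$O_0=\{w\in\C^\times\}.$$
Its stabilizer is connected and solvable, with maximal torus $S=\{(t,t^{-1})\}$.

\subsection{The resolution}

\begin{lemma}\label{lem:resolution}
There is a smooth irreducible $\Bb$-variety $\Yt$ and a proper birational equivariant map $\Yt\lra Y_0^\circ$ with the following fibres.

(a) Over a point outside $O_0$, the fibre is finite or a projective line.

(b) Over a point of $O_0$, the fibre $F$ is a cycle of eight projective lines. The torus $S$ acts on them alternately trivially and non-trivially.
\end{lemma}

\begin{proof}
Blow up the origin in each $M_i$, and let $\Mt$ be the product of the two resulting surfaces. We write $r_i$, $d_i$ and $\delta_i$ for local equations of the exceptional curve and of the strict transforms of $D_i$ and $\Delta_i$. The strict transforms consist of three disjoint smooth curves, each meeting the exceptional curve transversely in one point.

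The divisors $D_i$ and $\Delta_i$ pull back to $r_i^2d_i=0$ and $r_i\delta_i=0$. Pull $\cL$ back to $\Mt$, remove the zero section, and let $Y'$ be the closure of the graph of the rational section. In a local trivialization it is the hypersurface
$$d_1d_2=w\,r_1r_2\,\delta_1^3\delta_2^3,\qquad w\neq 0.$$
The map $Y'\lra Y_0^\circ$ is proper and birational, and each of its fibres is closed in a fibre of $\Mt\lra M$. Away from the origin of $M$, the latter is a point or a projective line. Over a point of $O_0$, the fibre of $Y'$ is the curve $d_1d_2=0$ in the surface $\{r_1=r_2=0\}\cong\bP^1\times\bP^1$. This is a square of four lines, on which $S$ acts trivially.

We next find the singular points of $Y'$. Where $d_1d_2\neq 0$, the derivative with respect to $w$ is non-zero. Where exactly one $d_i$ vanishes, the derivative with respect to that $d_i$ is non-zero. Where both vanish, the $\delta_i$ are units and the equation has the form
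$$d_1d_2=u\,r_1r_2$$
with $u$ a unit. This is singular only if $r_1=r_2=0$. Thus the singular locus consists of the corners of the squares, and transverse to it we have an ordinary double point.

Let $\Yt$ be the blow-up of $Y'$ along the stable Weil divisor $d_1=r_1=0$. This is an isomorphism over the smooth locus, which proves (a). Along the singular locus it is the usual small resolution. Each corner is replaced by a line with coordinates $[d_1:r_1]=[ur_2:d_2]$, and the two adjacent sides meet this line at $[0:1]$ and $[1:0]$. At a corner we may take $(d_1,r_1)$ to be $(x_1/y_1,y_1)$ or $(y_1/x_1,x_1)$, so $S$ acts non-trivially on the new line. This proves (b).
\end{proof}

\begin{cor}\label{cor:F}
The equivariant homology $H^S_*(F)$ is concentrated in even degrees, whereas $H^1(F)\neq 0$.
\end{cor}

\begin{proof}
The four fixed lines are disjoint, and their complement consists of four free $S$-orbits. Each of these eight pieces has even equivariant homology, and hence so does $F$. The cycle gives a non-zero class in $H^1(F)$.
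\end{proof}

\section{The conjecture fails in semisimple rank at least 2}\label{sec:fails}
We prove the following statement, from which Theorem \ref{thm:main}(i) follows by Lemmas \ref{lem:finite} and \ref{lem:induce} and Corollary \ref{cor:obstruction}.

\begin{thm}\label{thm:splicing}
The category $D_{\Bb}(Y)$ contains an odd splicing.
\end{thm}

We first choose $P$ and $E$ on $Y^\circ$. We then construct a map of odd degree on a single orbit, and finally show that it survives the splicing.

\subsection{The two sheaves}
As $\Yt$ is smooth, the resolution lifts to a proper surjection $\pi_1:\Yt\lra Y_1^\circ$. Let $\pi:\Yt\lra Y^\circ$ be its composite with the quotient map, and put
$$E=\pi_*\C.$$
This is semisimple by the equivariant decomposition theorem \cite[5.3]{BL}. Its Verdier dual is $\bD E=E[8]$.

Since $F$ is connected, there is only one point of $Y_1$ over each point of $O_0$. The preimage $O_1$ of $O_0$ is therefore an orbit isomorphic to $O_0$. Its image in $Y^\circ$ is a closed orbit $i:O\lra Y^\circ$, and the quotient map
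$$\rho:O_1=\C^\times\lra\C^\times/\{\pm1\}=O$$
is a double cover. Write $\rho_*\C=\C\oplus\chi$, and put
$$P=i_*\chi.$$
This is a shift of a simple perverse sheaf, and $\bD P=P[2]$.

\begin{lemma}\label{lem:Pclean}
For the inclusion $j:Y^\circ\lra Y$, the map $j_!P\lra j_*P$ is an isomorphism.
\end{lemma}

\begin{proof}
The inclusion of $O\cong\C^\times$ in $Y$ extends to a finite map $\bP^1\lra Y$. The local system $\chi$ has monodromy $-1$ about $0$ and $\infty$, so its $!$-extension and $*$-extension to $\bP^1$ agree. Now push forward to $Y$.
\end{proof}

\subsection{The torsion part}
Choose a class $c\in H^2(B\Bb)$ restricting to a generator of $H^*(BS)$. It acts naturally on all equivariant complexes, and
$$\Hom^*(\chi,\chi)=H^*_{\Bb}(O)=H^*_{\Bb}(O_1)=\C[c].$$

\begin{lemma}\label{lem:torsion}
(a) Both $\Hom^*(E,P)$ and $\Hom^*(P,E)$ are concentrated in even degrees.

(b) There is a non-zero map $g:i^*E\lra i^!E[m]$, with $m$ odd, which factors through an object of $\thick(\chi)$.
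\end{lemma}

\begin{proof}
Let $R$ be the restriction of $\pi_{1*}\C$ to $O_1$. By proper base change, $i^*E=\rho_*R$ and the stalk cohomology of $R$ is $H^*(F)$. By duality, $\Hom^n(R,\C)=H^S_{-n}(F)$, which vanishes for odd $n$ by Corollary \ref{cor:F}.

The group $\Hom^*(E,P)=\Hom^*(\rho_*R,\chi)$ is a summand of
$$\Hom^*(\rho_*R,\rho_*\C)=\Hom^*(R\oplus\sigma^*R,\C),$$
which is a sum of two copies of $\Hom^*(R,\C)$. It is therefore even. So is $\Hom^*(P,E)=\Hom^*(E[8],P[2])$, and this proves (a).

If $R$ were a sum of shifts of $\C$, the evenness of $\Hom^*(R,\C)$ would force all the shifts to be even. This is impossible because $H^1(F)\neq 0$. By Lemma \ref{lem:stalk}, some shift of the cone of a power $c^k$ is a summand of $R$. Applying $\rho_*$, we see that a shift of
$$C=\mathrm{cone}\,(c^k:\chi[-2k]\lra\chi)$$
is a summand of $i^*E$. Since $\bD C$ is a shift of $C$, a shift of $C$ is also a summand of $i^!E=\bD(i^*E)[-8]$.

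Now $\Hom^*(\chi,C)=\C[c]/(c^k)$, on which $c^k$ acts as zero. The long exact sequence shows that $\Hom^*(C,C)$ is an extension of two copies of this module, whose degrees differ by an odd number. It is therefore non-zero in both parities. Composing a map of the appropriate parity with the projection from $i^*E$ and the inclusion in $i^!E$ gives $g$.
\end{proof}

\subsection{The splicing}
A map $g:i^*E\lra i^!E[m]$ gives a composite
\begin{equation}\label{eq:splice}
E\lra i_*i^*E\stackrel{i_*g}{\lra}i_*i^!E[m]\lra E[m].
\end{equation}

\begin{lemma}\label{lem:survive}
If $g$ is non-zero then so is the composite (\ref{eq:splice}).
\end{lemma}

\begin{proof}
Let $W=\Yt\times_{Y^\circ}\Yt$, with projection $\mu:W\lra Y^\circ$ and dualizing complex $\omega_W$, and put $W_O=\mu^{-1}(O)$. As $\Yt$ is smooth of dimension 4 and $\pi$ is proper, base change gives
$$\sHom(E,E)\cong\mu_*\omega_W[-8],$$
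as in \cite[Section 8.6]{CG}. We also have $i^!\sHom(E,E)=\sHom(i^*E,i^!E)$, and passage from $g$ to (\ref{eq:splice}) is the map which forgets supports. It is thus identified with
$$H^{\Bb}_{8-m}(W_O)\lra H^{\Bb}_{8-m}(W).$$

By Lemma \ref{lem:inject}, it suffices to show that $W\setminus W_O$ is pure. We stratify it by the preimages of the finitely many orbits of $Y^\circ\setminus O$. The piece over the orbit of $y$ is induced from the action of the stabilizer of $y$ on $\pi^{-1}(y)\times\pi^{-1}(y)$. Since $Y_1$ is finite over both $Y_0$ and $Y$, each connected component of $\pi^{-1}(y)$ is a connected component of a fibre in Lemma \ref{lem:resolution}(a). So $\pi^{-1}(y)$ is a disjoint union of points and projective lines. Each piece is therefore pure, by Subsection \ref{subsec:BM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:splicing}]
Take $g$ from Lemma \ref{lem:torsion}(b), and let $f$ be the composite (\ref{eq:splice}). It has odd degree, it factors through $\thick(P)$, and it is non-zero by Lemma \ref{lem:survive}. By Lemma \ref{lem:torsion}(a), $(P,E,f)$ is an odd splicing on $Y^\circ$. Lemmas \ref{lem:Pclean} and \ref{lem:clean} extend it to $Y$.
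\end{proof}

\begin{remark}
The map $f$ factors through the cone of $c^k$, and so it is a triple Massey product with middle entry $c^k$. The sign character is essential to our argument: the constant sheaf on $O$ is not clean, so Lemma \ref{lem:clean} does not apply to it.
\end{remark}

\section{The conjecture holds in semisimple rank at most 1}\label{sec:holds}
In this section $G$ is connected reductive of semisimple rank at most 1. We show that the stalks of the simple perverse sheaves are pure, and deduce formality in the usual way.

\subsection{Purity of stalks}
We normalize the intersection complex $\IC_Z$ to be the constant sheaf in degree 0 on the smooth locus. By \cite{Saito}, the $n$th cohomology group of a stalk has weights $\leq n$, while $IH^n(Z)$ has weights $\geq n$. We say $Z$ is {\em pure at $z$} if the $n$th cohomology group of the stalk at $z$ is pure of weight $n$ for all $n$. This property is local in the smooth topology.

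If $IH^*(Z)\lra H^*(\IC_Z)_z$ is bijective, the two bounds show that $Z$ is pure at $z$. This applies when an action of $\Gm$ contracts an affine variety $Z$ to $z$ \cite{Springer}. In particular, a normal toric variety is pure at every point, since it is locally the product of a torus with such a variety.

\begin{lemma}\label{lem:pointwise}
A normal irreducible $G$-variety $Z$ with finitely many orbits is pure at every point $z$.
\end{lemma}

\begin{proof}
Passing to a stable open neighbourhood of $z$, we may suppose $Z$ is a locally closed stable subvariety of some $\bP(V)$ \cite{Sumihiro}. Let $K$ be the stabilizer of $z$, and let $H$ be the stabilizer of a point in the open orbit.

\medskip
{\em Case 1: the identity component of $K$ is solvable.}
Let $S$ be a maximal torus of $K$. Unipotent subgroups of $G$ have dimension at most 1, so $\dim K\leq\dim S+1$. In an $S$-stable affine chart of $\bP(V)$ centred at $z$, choose an $S$-stable linear complement to the tangent space of $Gz$. Intersecting with $Z$ and shrinking, we obtain an irreducible affine $S$-stable slice $N$ through $z$ for which $G\times N\lra Z$ is smooth. In particular $N$ is normal, and it suffices to show that $N$ is pure at $z$.

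We have $\dim N=\dim K-\dim H$. A general point of $N$ lies in the open $G$-orbit, so its $S$-orbit has dimension at least $\dim S-\dim H$. General $S$-orbits therefore have codimension at most 1 in $N$.

Suppose first that $\cO(N)^S=\C$. Eigenfunctions of non-zero weight vanish at $z$, so no product of such functions is a non-zero invariant. Hence the non-zero weights of $\cO(N)$ lie in an open half-space, and some cocharacter of $S$ contracts $N$ to $z$. Thus $N$ is pure at $z$.

Otherwise the quotient $N/\!/S$ is an affine curve. A normal affine variety with a torus action whose general orbits have codimension 1, and whose quotient is a curve, is \'etale locally toric \cite[Chapter IV, Section 1]{KKMS}. Again $N$ is pure at $z$.

\medskip
{\em Case 2: the identity component of $K$ is not solvable.}
Now $K$ contains the derived group $G'$, so it is reductive. Let $Z'$ be the union of the orbits of $Z$ having $z$ in their closure. This is open in the projective closure $\overline{Z}$. Choose a form vanishing on $\overline{Z}\setminus Z'$ but not at $z$. Since $G'$ fixes the vectors over $z$, we may average over $G'$ and take a weight component, and so suppose the form is $G$-semi-invariant. Its non-vanishing locus in $\overline{Z}$ is a stable affine neighbourhood of $z$ in $Z$, whose only closed orbit is $Gz$.

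By Luna's slice theorem \cite{Luna}, this neighbourhood has the form $G\times^KN$. Here $N$ is an affine $K$-variety with finitely many orbits, of which only $\{z\}$ is closed. Embed $N$ as a closed subvariety of a representation of $K$, with $z=0$, and choose a Hermitian norm invariant under a maximal compact subgroup.

An orbit on which the squared norm has a critical point is closed \cite{KN}. The orbits form a Whitney stratification, so the squared norm is a proper stratified submersion from $N\setminus\{z\}$ to $(0,\infty)$. By Thom's first isotopy lemma, $N$ has the same intersection cohomology as every small ball about $z$. Thus $IH^*(N)\lra H^*(\IC_N)_z$ is bijective, and $N$ is pure at $z$.
\end{proof}

\subsection{Formality}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
For each orbit $G/H$ of $X$, let $Z$ be the normalization of its closure in the function field of $G/H_e$. This is a normal $G$-variety with finitely many orbits, and it is finite over $X$. The direct image of $\IC_Z$ is the intersection complex of the regular representation of $H_d$. Let $L'$ be the sum of these direct images over all orbits. Up to shifts and multiplicities, it has the same simple summands as $L$.

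Mixed Hodge modules extend to algebraic stacks as stable $\infty$-categories with the six operations and weights \cite{Tubach}. The object $L'$ lifts to the quotient stack $[X/G]$. Its derived endomorphism algebra $\cE$ therefore underlies an algebra in the derived category of ind-mixed Hodge structures. Deligne's splitting of the weight filtration over $\C$ is exact and compatible with tensor products, so $\cE$ has a model with a weight grading (compare \cite{CH}).

The stalks of $L'$ are pure by Lemma \ref{lem:pointwise}, and its costalks are pure by duality. Let $i$ be the inclusion of the orbit of a point $z$ with stabilizer $K$. There is a spectral sequence converging to $\Hom^*(i^*L',i^!L')$ which starts from the $K_d$-invariants of
$$H^*(BK_e)\otimes\Hom\bigl(H^*(i^*L')_z,\,H^*(i^!L')_z\bigr).$$
This is pure of weight $n$ in total degree $n$. Filtering $X$ by orbits, we conclude that $H^n(\cE)$ is pure of weight $n$. By Lemma \ref{lem:purity}, $\cE$ is formal.

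Since $L'$ generates, we have $D_G(X)\simeq\Per(\cE)\simeq\Per(H^*(\cE))$. Under this equivalence $L$ becomes a graded projective generator with zero differential. Its DG algebra of endomorphisms is $A$, and Morita theory completes the proof.
\end{proof}

\section{Towards a corrected conjecture}\label{sec:towards}
We end with three further hypotheses one might impose in higher rank.

\begin{description}
\item[require pure stalks]
The rank of $G$ enters Section \ref{sec:holds} only through Lemma \ref{lem:pointwise}, so this hypothesis is sufficient for any connected $G$. Theorem \ref{thm:main} shows that it does not follow from projectivity and finiteness of the set of orbits.

\item[require $X$ to be smooth]
The counterexample is normal but singular. An odd splicing on a closed stable subvariety gives one on the ambient variety, so it would suffice to realize such a singularity on an orbit closure in a smooth variety. Resolving singularities may create infinitely many orbits, as it does in Lemma \ref{lem:resolution}, and we leave this case open.

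\item[require connected stabilizers]
We used a character of a component group to pass from $Y^\circ$ to $Y$. Our argument does not decide what happens when all component groups are trivial.
\end{description}

Finally, the counterexample has no bearing on the particular parameter spaces in Soergel's conjectures on Koszul duality for real groups \cite{Soergel}.

\end{document}
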